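\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\intg}{\mathbb{Z}}
\newcommand{\rel}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\lu}{\mathbf{u}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\lrs}{\textsc{lrs}\xspace}
\newcommand{\mso}{\textsc{mso}\xspace}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Rea}{Re}

\title{A Short Proof of Decidability for $\omega$-Regular Properties of Simple Linear Recurrence Sequences}
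\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almagor, Karimov, Kelmendi, Ouaknine and Worrell showed that one can decide whether the word of signs of a simple linear recurrence sequence lies in a given prefix-independent $\omega$-regular language. We give a shorter proof. Our algorithm encloses a tail of the word in a succession of languages, each defined by a finite list of permitted factors, and stops when one of them lies inside the given language or inside its complement. Termination follows by counting automaton states along a sliding window. The proof computes no bounds on gaps between patterns, and it uses no transition monoid, no bound on multiplicative relations, and no form of Sem\"enov's theorem. It also covers arbitrary $\omega$-regular properties of a fixed sequence, and semi-algebraic predicates on several sequences.
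\end{abstract}

\section{Introduction}

By the work of B\"uchi~\cite{buchi}, deciding the monadic second-order (\mso) theory of $\langle\nat,<\rangle$ with some added unary predicates amounts to deciding which $\omega$-regular languages contain the infinite word that encodes those predicates. Sem\"enov~\cite{semenov} showed that this can be done for effectively almost periodic words, in which every pattern either disappears or returns with bounded gaps, and the bounds are computable.

Linear loops are a natural source of infinite words. Started at $(a,b)=(1,0)$, the loop
\[
  \textbf{while } \mathrm{true} \textbf{ do } (a,b)\leftarrow(3a-4b,\ 4a+3b)
\]
gives $a$ the value $\Rea\,(3+4\mathbf{i})^n$ after $n$ steps. These values form a linear recurrence sequence (\lrs), which is \emph{simple} because the update matrix is diagonalisable. Their signs form a word over $\{-,0,+\}$, called the \emph{sign description} of the sequence. Already in this example the word is not ultimately periodic. Nevertheless, Almagor, Karimov, Kelmendi, Ouaknine and Worrell~\cite{akkow} proved the following two results, the second being their main theorem.

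\begin{thm}\label{th:fixed}
Let $\lu$ be a simple rational \lrs. There is an algorithm that takes an $\omega$-regular language $\lang$ and determines whether $\lang$ contains the sign description of $\lu$.
\end{thm}

\begin{thm}\label{th:main}
There is an algorithm that takes a simple rational \lrs $\lu$ and a prefix-independent $\omega$-regular language $\lang$, and determines whether $\lang$ contains the sign description of $\lu$.
\end{thm}

Their proof of Theorem~\ref{th:main} begins by relating the signs to a rotation of a torus. It then computes the orbit closure using a bound of Masser~\cite{masser}, computes bounds on the gaps between occurrences of each pattern, lists the words that fill those gaps, and runs a fixed-point iteration on these words in a monoid of labelled graphs. For Theorem~\ref{th:fixed} they invoke Sem\"enov's theorem.

We keep the passage to the torus and replace the later steps by one observation, Lemma~\ref{lem:window}. \emph{If $x$ is uniformly recurrent, then a given automaton cannot distinguish $x$ from any word that begins like $x$ and whose factors of a suitable fixed length occur in $x$.} The proof is a comparison of the sizes of three sets of states. Since the words in question form an $\omega$-regular language, membership reduces to ordinary inclusion tests, and both theorems follow.

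We quote four classical theorems, all of which are also used in~\cite{akkow}: those of Skolem--Mahler--Lech, Kronecker and Tarski, and the lower bound for sums of $S$-units. Beyond these we need only textbook facts about algebraic numbers and $\omega$-automata. We make no claim about running time.

\paragraph{Related Work}
Combining $S$-units with Kronecker's theorem to study eventual signs goes back to Ouaknine and Worrell~\cite{ow}, who decided ultimate positivity for simple \lrs. We know of no proof, even of that special case of Theorem~\ref{th:main}, that avoids a growth estimate such as Lemma~\ref{lem:growth}. The dynamical part of~\cite{akkow} was later recast in terms of \emph{toric words}~\cite{power,thesis,toric}; in that approach one proves effective almost periodicity and then uses Sem\"enov's theorem. Our Section~\ref{sec:toric} is a compressed account of these known ideas, without the effective bounds.

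The closest earlier simplification is due to Vahanwala~\cite[Section~4]{noisy}, who reworks the automata-theoretic part of~\cite{akkow}. He shows that a prefix-independent $\omega$-regular language cannot separate almost periodic words with exactly the same recurrent factors, and that membership is decidable given an oracle for these factors. Our Corollary~\ref{cor:window} looks at factors of a single length and does not require the second word to be almost periodic. For this reason it serves directly as a termination proof, and an exact oracle is unnecessary. It also gives Vahanwala's theorem (Remark~\ref{rem:oracle}).

Lemma~\ref{lem:window} has other relatives. Berth\'e, Karimov and Vahanwala~\cite[Section~2.3]{sadic} deduce from a quantitative form of Sem\"enov's theorem that acceptance of a uniformly recurrent word depends on finitely much information about it. Delvenne, K\r{u}rka and Blondel~\cite{dkb} decide model checking for effective minimal symbolic systems. The device of minimising the image of a word, so that further input acts bijectively, is classical in automata theory; see~\cite{perrin} for its use with uniformly recurrent sets, and~\cite{msu} for the standard proof of Sem\"enov's theorem. Our contribution is the direct sliding-window proof of the lemma and the algorithm built on it.

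Avoiding Masser's bound by enumerating relations in growing boxes is a device that also appears in the positivity test of He and Jian~\cite[Lemma~2.1]{hj}. Their preprint and that of Baccetti~\cite{baccetti} derive effective versions of Lemma~\ref{lem:growth} from recent work on Vojta's conjecture. Granting those results, prefix-independence can be dropped from Theorem~\ref{th:main}, as He and Jian note by way of~\cite{power}. Nothing below depends on them.

\paragraph{Organisation}
Section~\ref{sec:prelim} fixes terminology and outlines the argument. Section~\ref{sec:toric} passes from recurrences to rotations. Section~\ref{sec:decide} contains the window lemma, the algorithm, and the proofs of both theorems. Section~\ref{sec:ext} treats several sequences and semi-algebraic predicates.

\section{Recurrence sequences and their signs}\label{sec:prelim}

A rational \lrs $\lu=\langle u_n\rangle_{n\ge0}$ is given by a linear recurrence with constant rational coefficients, together with rational initial values. It is \emph{simple} if the characteristic polynomial of its shortest recurrence has no repeated root. In that case linear algebra yields non-zero algebraic numbers $c_i,\Lambda_i$ with
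\begin{equation}\label{eq:closed}
  u_n=\sum_{i=1}^{s}c_i\Lambda_i^n\qquad(n\ge1).
\end{equation}
(A characteristic root equal to zero affects only $u_0$.) The \emph{sign description} of $\lu$ is the word $\sigma\in\{-,0,+\}^\omega$ in which $\sigma_n$ is the sign of $u_n$.

A \emph{non-degenerate power sum} is an expression $\sum_{j=1}^m b_j\mu_j^n$, where $m\ge1$, the $b_j$ and $\mu_j$ are non-zero algebraic numbers, and no $\mu_i/\mu_j$ with $i\ne j$ is a root of unity.

\begin{theorem}[Skolem--Mahler--Lech, see {\cite[Section~2.1]{recseq}}]\label{th:sml}
A non-degenerate power sum vanishes for only finitely many $n\in\nat$.
\end{theorem}

A subset of $\rel^m$, or of $\com^d=\rel^{2d}$, is \emph{semi-algebraic} if it is defined by a first-order formula over $\langle\rel,+,\cdot,<\rangle$, and it is presented by such a formula. Algebraic numbers are definable, so they may appear as constants. By Tarski's theorem~\cite{tarski}, quantifiers can be eliminated effectively. In particular, emptiness of semi-algebraic sets is decidable.

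\subsection{Words and automata}

A \emph{factor} of a word is a finite block of consecutive letters. An infinite word $x$ is \emph{uniformly recurrent} if each factor of $x$ occurs inside all sufficiently long factors of $x$. A language $\lang\subseteq\Sigma^\omega$ is \emph{prefix-independent} if $py\in\lang\Leftrightarrow y\in\lang$ for all $p\in\Sigma^*$ and $y\in\Sigma^\omega$.

We use two standard facts about $\omega$-regular languages~\cite[Chapter~I]{pp}. First, inclusion and disjointness are decidable. Second, each such language is recognised by a deterministic Muller automaton. This has a finite set of states $Q$, an initial state, and a transition function $\delta\colon Q\times\Sigma\to Q$. Whether it accepts $y$ depends only on the set $\Inf(y)$ of states that its run on $y$ visits infinitely often.

\subsection{Proof sketch}

(\textbf{a}) From some unknown position onwards, $\sigma$ records the visits of a rotation to open semi-algebraic sets. Hence this suffix $x$ is uniformly recurrent.

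(\textbf{b}) For each $N$ we compute a list that includes all factors of $x$ of length $N$, and includes nothing else once $N$ is large. The words whose factors of length $N$ are all on the list form an $\omega$-regular language $X_N$ containing $x$.

(\textbf{c}) We wait for an $N$ such that $X_N\subseteq\lang$ or $X_N\cap\lang=\emptyset$. Either outcome settles the question, and the window lemma shows that one of them occurs.

\section{Simple \lrs have toric sign descriptions}\label{sec:toric}

Let $\torus$ be the unit circle in $\com$. Tuples of complex numbers are multiplied coordinatewise.

\begin{definition}[Toric presentation]
A \emph{toric presentation} of a word $\sigma\in\Sigma^\omega$ consists of a point $\lambda\in\torus^d$ with algebraic coordinates and pairwise disjoint open semi-algebraic sets $U_a\subseteq\com^d$, $a\in\Sigma$, such that for some $n_0\in\nat$,
\[
  \lambda^n\in U_{\sigma_n}\qquad\text{for all }n\ge n_0.
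\]
The threshold $n_0$ is not part of the presentation.
\end{definition}

\begin{theorem}\label{th:toric}
From a simple \lrs one can compute a toric presentation of its sign description.
\end{theorem}

\subsection{Growth of the dominant terms}

We first show that terms of equal modulus cannot cancel to an exponential degree.

\begin{lemma}\label{lem:growth}
Let $D(n)=\sum_{j=1}^m b_j\mu_j^n$ be a non-degenerate power sum with $|\mu_j|=\rho$ for all $j$. If $0<r<\rho$, then $|D(n)|/r^n\to\infty$.
\end{lemma}

This is a well-known consequence of the following inequality.

\begin{theorem}[Evertse, van der Poorten--Schlickewei, see {\cite[Theorem~2]{evertse}}]\label{th:sunit}
Let $K\subset\com$ be a number field, $S$ a finite set of prime ideals of its ring of integers $\mathcal O_K$, $m\ge1$, and $\epsilon>0$. There is $C>0$ with the following property. If $\xi_1,\dots,\xi_m\in\mathcal O_K$ have all their prime ideal divisors in $S$, and no non-empty subsum of $\xi_1+\dots+\xi_m$ is zero, then
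\[
  |\xi_1+\dots+\xi_m|\ \ge\ C\,H^{-\epsilon}\max_j|\xi_j|,
\]
where $H$ is the largest modulus of a Galois conjugate of any $\xi_j$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
Choose an integer $t\ge1$ such that all $tb_j$ and $t\mu_j$ are algebraic integers. Let $K$ be the field they generate, $S$ the set of their prime ideal divisors, and $B\ge1$ a bound on the moduli of their conjugates. Put $\xi_j=tb_j(t\mu_j)^n$, so that $H\le B^{n+1}$. By Theorem~\ref{th:sml}, no non-empty subsum vanishes once $n$ is large. For such $n$, Theorem~\ref{th:sunit} gives, after division by $t^{n+1}$,
\[
  |D(n)|\ \ge\ C\,|b_1|\,\rho^nB^{-\epsilon(n+1)}.
\]
It suffices to take $\epsilon$ so small that $\rho B^{-\epsilon}>r$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:toric}}

Start from~\eqref{eq:closed}. Compute a common multiple $P\ge1$ of the orders of the roots of unity among the quotients $\Lambda_i/\Lambda_j$. This is possible because a root of unity of degree $e$ has order at most $2e^2$. Define $\lambda=(\lambda_0,\dots,\lambda_s)\in\torus^{s+1}$ by
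\[
  \lambda_0=\exp(2\pi\mathbf{i}/P),\qquad \lambda_j=\Lambda_j/|\Lambda_j|\quad(1\le j\le s).
\]

Fix $\ell\in\{0,\dots,P-1\}$ and consider the indices $n\ge1$ with $n\equiv\ell\pmod P$. If $\Lambda_i/\Lambda_j$ is a root of unity, then $\Lambda_i^n=(\Lambda_i/\Lambda_j)^\ell\Lambda_j^n$, so the corresponding terms of~\eqref{eq:closed} can be merged. Merge as far as possible and discard terms with coefficient zero. If nothing remains, then $u_n=0$ on this residue class; we call $\ell$ \emph{null} and put $f_\ell=0$.

Otherwise $u_n$ agrees on the class with a non-degenerate power sum $\sum_j b_j\Lambda_j^n$. Let $\rho$ be the largest modulus of a base in this sum, let $J$ index the bases of that modulus, and put
\[
  D(n)=\sum_{j\in J}b_j\Lambda_j^n,\qquad f_\ell(z)=\Rea\sum_{j\in J}b_jz_j.
\]
On the class we have $u_n=D(n)+O(r^n)$ for some $0<r<\rho$. By Lemma~\ref{lem:growth}, $u_n$ is eventually non-zero there and $D(n)/u_n\to1$. Taking real parts gives $\rho^nf_\ell(\lambda^n)/u_n\to1$. So for large $n$ in the class, $f_\ell(\lambda^n)$ and $u_n$ have the same non-zero sign.

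The coordinate $z_0$ identifies the class. Let $V_\ell$ be the set of $z\in\com^{s+1}$ for which $z_0$ is strictly closer to $\lambda_0^\ell$ than to any other $P$-th root of unity. The sets
\[
  U_0=\bigcup_{\ell\text{ null}}V_\ell,\qquad
  U_{\pm}=\bigcup_{\ell}\{z\in V_\ell:\pm f_\ell(z)>0\}
\]
are open, pairwise disjoint and effectively semi-algebraic, and $\lambda^n\in U_{\sigma_n}$ for all large $n$.\qed

\subsection{Orbits on the torus}\label{sub:orbits}

Fix a toric presentation of a word $\sigma\in\Sigma^\omega$, with threshold $n_0$, and let $x=\sigma_{n_0}\sigma_{n_0+1}\cdots$. For $v\in\intg^d$ write $z^v=z_1^{v_1}\cdots z_d^{v_d}$, and consider the compact group
\[
  G=\{z\in\torus^d: z^v=1\text{ for every }v\in\intg^d\text{ with }\lambda^v=1\}.
\]

\begin{theorem}[Kronecker, see {\cite[Chapter~III]{cassels}}]\label{th:kronecker}
The set $\{\lambda^n:n\in\nat\}$ is a dense subset of $G$.
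\end{theorem}

To a finite word $w=a_0\cdots a_{k-1}$ we attach the open semi-algebraic set
\[
  U(w)=\{z\in\com^d:\lambda^iz\in U_{a_i}\text{ for }0\le i<k\}.
\]

\begin{lemma}\label{lem:factors}
The word $x$ is uniformly recurrent, and $w$ is a factor of $x$ if and only if $U(w)$ meets $G$.
\end{lemma}

\begin{proof}
As the $U_a$ are disjoint, $w$ occurs in $\sigma$ at a position $n\ge n_0$ exactly when $\lambda^n\in U(w)$. So if $w$ is a factor of $x$, then $U(w)$ meets $G$.

Suppose now that $U(w)$ meets $G$. For each $z\in G$ the points $\lambda^jz$, $j\in\nat$, are dense in $zG=G$, so the open sets $\lambda^{-j}U(w)$ cover $G$. By compactness, those with $j\le R$ suffice, for some $R$. Taking $z=\lambda^n$, we see that for every $n\ge n_0$ the word $w$ occurs at one of the positions $n,\dots,n+R$. This proves both the converse and uniform recurrence.
\end{proof}

\section{Deciding membership in $\omega$-regular languages}\label{sec:decide}

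In view of Theorem~\ref{th:toric}, the main theorem is a consequence of the following.

\begin{theorem}\label{th:decide}
Given a toric presentation of $\sigma\in\Sigma^\omega$ and a prefix-independent $\omega$-regular language $\lang\subseteq\Sigma^\omega$, one can decide whether $\sigma\in\lang$.
\end{theorem}

We prove the window lemma first and then give the algorithm.

\subsection{A sliding window}

\begin{lemma}[Window lemma]\label{lem:window}
Let $x\in\Sigma^\omega$ be uniformly recurrent and $\lang\subseteq\Sigma^\omega$ be $\omega$-regular. There is $k\ge1$ with the following property. If $y\in\Sigma^\omega$ has the same first $k$ letters as $x$, and every factor of $y$ of length $k+1$ is a factor of $x$, then $y\in\lang\Leftrightarrow x\in\lang$.
\end{lemma}

\begin{proof}
Take a deterministic Muller automaton for $\lang$. For $T\subseteq Q$ and a finite word $w$, consider the paths labelled $w$ that lie entirely in $T$, endpoints included, starting from any state. Let $T[w]\subseteq T$ be the set of their last states. For each letter $a$,
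\begin{equation}\label{eq:mono}
  T[wa]=\delta(T[w],a)\cap T,\qquad T[aw]\subseteq T[w].
\end{equation}
Thus extending $w$ on either side never increases $|T[w]|$. For each $T$, let $m_T$ be the minimum of $|T[w]|$ over the factors $w$ of $x$, and pick a factor attaining it. By uniform recurrence there is $k\ge1$ such that every factor of $x$ of length $k$ contains all of these finitely many words. Hence
\begin{equation}\label{eq:const}
  |T[w]|=m_T\quad\text{for all $T\subseteq Q$ and all factors $w$ of $x$ with $|w|\ge k$.}
\end{equation}

Let $y=y_0y_1\cdots$ be as in the statement, with run $q_0q_1\cdots$. For $i\ge k$ let $w_i=y_{i-k}\cdots y_{i-1}$ be the last $k$ letters read on arriving at $q_i$. Since $w_iy_i=y_{i-k}w_{i+1}$, \eqref{eq:mono} gives
\[
  \delta(T[w_i],y_i)\ \supseteq\ T[w_iy_i]\ \subseteq\ T[w_{i+1}].
\]
By~\eqref{eq:const}, the sets $T[w_i]$, $T[w_iy_i]$ and $T[w_{i+1}]$ have the same size. Therefore $\delta(\cdot,y_i)$ maps $T[w_i]$ bijectively onto $T[w_{i+1}]$. The case $T=Q$ shows that this map is injective on $Q[w_i]$, a set that contains $q_i$ and includes every $T[w_i]$. It follows that
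\begin{equation}\label{eq:inv}
  q_i\in T[w_i]\iff q_{i+1}\in T[w_{i+1}]\qquad(i\ge k).
\end{equation}

If $q_k\in T[w_k]$, then by~\eqref{eq:inv} the run stays in $T$ from time $k$ on. Conversely, if the run eventually stays in $T$, then $q_i\in T[w_i]$ for large $i$, and \eqref{eq:inv} gives $q_k\in T[w_k]$. So for every $T\subseteq Q$,
\[
  \Inf(y)\subseteq T\iff q_k\in T[w_k].
\]
The right-hand side depends only on the first $k$ letters of $y$. The same equivalence holds for $x$ itself, and hence $\Inf(y)=\Inf(x)$.
\end{proof}

\begin{corollary}\label{cor:window}
Suppose in addition that $\lang$ is prefix-independent. For all sufficiently large $N$, every $y\in\Sigma^\omega$ whose factors of length $N$ are factors of $x$ satisfies $y\in\lang\Leftrightarrow x\in\lang$.
\end{corollary}

\begin{proof}
Let $N>k$ be so large that every factor of $x$ of length $N$ contains $x_0\cdots x_{k-1}$. Then some suffix of $y$ begins with $x_0\cdots x_{k-1}$, and Lemma~\ref{lem:window} applies to that suffix.
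\end{proof}

\subsection{The algorithm}

We return to the notation of Section~\ref{sub:orbits}. For $N\ge1$ define
\begin{align*}
  G_N&=\{z\in\torus^d: z^v=1\text{ for every }v\in\{-N,\dots,N\}^d\text{ with }\lambda^v=1\},\\
  W_N&=\{w\in\Sigma^N: U(w)\cap G_N\ne\emptyset\},\\
  X_N&=\{y\in\Sigma^\omega:\text{every factor of $y$ of length $N$ is in }W_N\}.
\end{align*}
The finitely many equations defining $G_N$ can be listed, because $\lambda$ is algebraic. Tarski's theorem then lets us compute $W_N$. The language $X_N$ is recognised by an automaton that remembers the last $N$ letters. None of this requires knowledge of $n_0$. The algorithm is as follows.

\begin{quote}
For $N=1,2,\dots$: if $X_N\subseteq\lang$, return \textbf{yes}; if $X_N\cap\lang=\emptyset$, return \textbf{no}.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{th:decide}]
Since $G\subseteq G_N$, Lemma~\ref{lem:factors} shows that $x\in X_N$ for every $N$. Any answer returned is therefore correct for $x$, and by prefix-independence it is correct for $\sigma$.

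The subgroup $\{v:\lambda^v=1\}$ of $\intg^d$ is finitely generated, so $G_N=G$ for all large $N$. For these $N$, Lemma~\ref{lem:factors} says that $W_N$ is exactly the set of factors of length $N$ of the uniformly recurrent word $x$. By Corollary~\ref{cor:window}, one of the two tests eventually succeeds.
\end{proof}

This completes the proof of Theorem~\ref{th:main}. A small change to the algorithm handles a fixed sequence and an arbitrary language.

\begin{proof}[Proof of Theorem~\ref{th:fixed}]
As $\lu$ is fixed, we may build a toric presentation of $\sigma$ and a threshold $n_0$ into the algorithm. Write $\sigma=px$ with $|p|=n_0$, and run the same loop with $X_N$ replaced by
\[
  Y_N=p\,\bigl(X_N\cap x_0\cdots x_{N-1}\Sigma^\omega\bigr).
\]
This language is effectively $\omega$-regular, since each letter of $\sigma$ is computable. It contains $\sigma$, so any answer is correct. Let $k$ be given by Lemma~\ref{lem:window} for $x$ and the $\omega$-regular language $\{y:py\in\lang\}$. One of the tests succeeds as soon as $N>k$ and $G_N=G$.
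\end{proof}

\section{Extensions}\label{sec:ext}

Theorem~\ref{th:decide} allows any finite alphabet, so the generalisations in~\cite[Section~6]{akkow} follow as well.

\begin{theorem}
Given simple rational \lrs $\lu^{(1)},\dots,\lu^{(m)}$, semi-algebraic sets $S_1,\dots,S_h\subseteq\rel^m$, and a prefix-independent $\omega$-regular language $\lang$, one can decide whether $\lang$ contains the word $\tau$ defined by
\[
  \tau_n=\bigl\{i:(u^{(1)}_n,\dots,u^{(m)}_n)\in S_i\bigr\}.
\]
\end{theorem}

\begin{proof}
Quantifier elimination yields integer polynomials $F_1,\dots,F_t$ such that $\tau_n$ is a known function of the signs of the numbers $F_j(u^{(1)}_n,\dots,u^{(m)}_n)$. Sums and termwise products of simple \lrs are effectively simple \lrs, as one sees by expanding their closed forms. So Theorem~\ref{th:toric} gives a toric presentation $\lambda^{(j)},(U^{(j)}_a)_a$ for each of these $t$ sign descriptions. Concatenate the tuples $\lambda^{(j)}$. To each letter $b$ assign the union of the sets $U^{(1)}_{a_1}\times\dots\times U^{(t)}_{a_t}$ over the sign vectors $(a_1,\dots,a_t)$ that produce $b$. This is a toric presentation of $\tau$, and Theorem~\ref{th:decide} applies.
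\end{proof}

Taking the $S_i$ to be the open coordinate half-spaces gives the case of a product of sign descriptions.

\begin{remark}\label{rem:oracle}
The torus serves only to supply uniform recurrence and the lists $W_N$. Let $\alpha$ be any infinite word, let $F$ be the set of factors that occur in it infinitely often, and suppose that each of them occurs with bounded gaps. Any limit point $x$ of the sequence of suffixes of $\alpha$ is uniformly recurrent and has $F$ as its set of factors. Moreover, for each $N$ some suffix of $\alpha$ has all its factors of length $N$ in $F$. By Corollary~\ref{cor:window}, membership of $\alpha$ in a prefix-independent $\omega$-regular language depends only on $F$, and our loop with $W_N=F\cap\Sigma^N$ decides it from an oracle for $F$. This is the theorem of~\cite[Section~4]{noisy}.
\end{remark}

\end{document}
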